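# The generic skeleton of a plane curve or hypersurface in any residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Markwig and Markwig showed that the generic valuation of the $j$-invariant of a plane cubic over the Puiseux series is minus the cycle length of the tropical cubic, provided there is a cycle. We remove the restrictions on the genus, on the tropical curve and on the valued field. To every tropical polynomial in two variables we attach an explicit metric graph, and we prove that it is, up to attached trees, the Berkovich skeleton of a generic curve with these coefficient valuations. The same construction gives the homotopy type of a generic hypersurface of any dimension. No tameness or smoothness of the initial degenerations is assumed.

## 1. Introduction

The tropicalization of a hypersurface depends only on the valuations of the coefficients of its equation. One would like to know which invariants of the hypersurface these valuations determine. The model result is due to Katz, Markwig and Markwig [KMM08]: if the tropicalization of a plane cubic over the Puiseux series has a cycle, then the length of this cycle is minus the generic valuation of the $j$-invariant. For a triangulated Newton polygon the word "generic" can be dropped.

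When $-\operatorname{val}(j)$ is positive, it is the length of the cycle in the Berkovich skeleton. In higher genus its role is taken by the length pairing on the first homology of the skeleton, which is the monodromy pairing of the Jacobian.

The theorem has been extended in several directions. Other toric embeddings of elliptic curves are treated in [KMM09] and [Spe14], and non-generic cubics in [CM16]. Baker, Payne and Rabinoff [BPR16] lift a subgraph of a tropical curve isometrically if its initial degenerations are irreducible and generically reduced. If all initial degenerations are smooth and the ground field is discretely valued, the skeleton is known in every dimension by work of Helm and Katz [HK12] and of Gubler, Rabinoff and Werner [GRW17]. In substance this settles the case of generic coefficients in residue characteristic zero.

In residue characteristic $p$, even generic initial degenerations can be singular or non-reduced, and the answer changes. Dokchitser [Dok21] constructs regular models of many wildly ramified curves from the Newton subdivision, but his description of the cohomology covers only the part fixed by wild inertia. Fiore and Yelton [FY24] compute the toric rank of hyperelliptic curves for $p=2$, and Yelton [Yel25] gives a degeneracy criterion for superelliptic curves. Both use the cyclic cover of the line.

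The aim of this paper is to treat all Newton polytopes, all coefficient valuations $u$ and all real-valued fields. More precisely, we define the *unfolding* $\Gamma_u$ of a tropical hypersurface (Definition 3.1). A facet of weight $w$ is replaced by $w$ sheets, which separate from each other in stages given by an explicit piecewise linear function. Our main theorem (Theorem 4.1) says that a generic hypersurface is homotopy equivalent to $\Gamma_u$, and that the skeleton of a generic plane curve is the metric graph $\Gamma_u$ with trees attached. This determines the toric rank and the monodromy pairing (Corollary 4.2). In genus one it gives $\max\{0,-\operatorname{val}_u(j)\}$ for every $u$, whether or not the tropical curve has a cycle (Corollary 4.3). We do not determine the attached trees or the genera of the vertices. They do not affect the monodromy pairing.

The main step is to show that every residue class of a generic hypersurface, singular or not, is a cover of a polydisc whose monodromy is a $p$-group. That such covers create no cycles is an idea of Raynaud [Ray90]. The homotopies we use enlarge polydiscs, as in [Ber90, §6] and [HL16].

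Section 2 fixes the notion of genericity, and Section 3 constructs the unfolding. In Section 4 we state the main theorem and prove it from results of the later sections. Section 5 embeds the unfolding in the analytification, Section 6 treats covers of polydiscs, and Section 7 constructs the homotopies.

## 2. Generic polynomials and their skeleta

Let $K$ be an algebraically closed field, complete for a non-trivial valuation $\operatorname{val}:K\to\mathbb R\cup\{\infty\}$. Every real-valued field embeds in such a field. We write $|\cdot|=\exp(-\operatorname{val})$, $K^\circ$ for the valuation ring and $\tilde K$ for the residue field. Let $p$ be the characteristic of $\tilde K$ if it is positive, and let $p=1$ otherwise.

Let $n\ge2$, and let $\mathcal A\subset\mathbb Z^n$ be finite with $n$-dimensional convex hull. We consider
$$f=\sum_{m\in\mathcal A}a_mx^m,\qquad a_m\in K^*,\qquad u_m=\operatorname{val}(a_m),$$
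and the hypersurface $X=V(f)$ in $T=\mathbb G_m^n$. Its Berkovich analytification carries the proper map $\operatorname{trop}:X^{\rm an}\to\mathbb R^n$. The completed residue field of a point $x$ is denoted $\mathcal H(x)$.

**Definition 2.1.** The *generic valuation* of a polynomial $P=\sum P_\alpha y^\alpha$ at $v$ is
$$\operatorname{val}_v(P)=\min_\alpha\{\operatorname{val}(P_\alpha)+\alpha\cdot v\}.$$
A tuple $b$ of non-zero elements with valuations $v$ is *generic over* a subfield $K_0$ if $\operatorname{val}(P(b))=\operatorname{val}_v(P)$ for all polynomials $P$ over $K_0$. We call $f$ *generic* if its coefficients are generic over the prime field.

Call a valued field *large* if it is complete and algebraically closed with value group $\mathbb R$. We use two standard facts.

* *Amalgamation.* Two real-valued extensions of a valued field embed in a common large extension.
* *Stability* [BGR84, §§3.6.2, 5.3.2]. Let $F$ be the completion of $L(b)$, where $L$ is large and $b$ is generic over $L$. Then the degree of every finite extension of $F$ equals its residue degree.

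Suppose that $f$ is generic. Take a large extension $K_0$ of the prime field, give the rational function field $K_0(a)$ the valuation $\operatorname{val}_u$, and amalgamate it with $K$ over the subfield generated by $a$. Thus the following holds after an extension of $K$.

**Convention 2.2.** The field $K$ is large, and $a$ is generic over a large subfield $K_0$.

Under this convention we fix a splitting $r\mapsto t^r\in K_0^*$ of the valuation. The *leading coefficient* $\bar b$ of a non-zero element of an extension of $K_0$ is the residue of $bt^{-\operatorname{val}(b)}$. A tuple is generic over a large field $L\supset K_0$ if and only if its leading coefficients are algebraically independent over $\tilde L$. We freely rescale $f$ and the variables by powers of $t$, translate $\mathcal A$, and change the basis of $\mathbb Z^n$.

**Definition 2.3.** The *tropical skeleton* $S=S(X)$ is the set of points of $X^{\rm an}$ at which some tuple of $n-1$ monomials is generic over $K$ (compare [GRW17]).

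For an extension $K'/K$ the map $S(X_{K'})\to S(X)$ is surjective, by amalgamation. If $K$ is large, then $x\in S$ means that $\tilde K(\bar x_1,\dots,\bar x_n)$ has transcendence degree $n-1$ over $\tilde K$. So the monomials can always be chosen among the coordinates, and $S$ is closed.

**Remark 2.4.** Let $X$ be a smooth connected curve with at least three punctures. Its *skeleton* $\Sigma$ is the metrized dual graph of the stable reduction of its pointed completion, with an infinite leg for each puncture. We recall the following from [BPR13].

* The graph $\Sigma$ is a deformation retract of $X^{\rm an}$, and the valuation of a unit is locally constant off $\Sigma$.
* Each open edge is the skeleton of an annulus. A unit whose valuation has slope $\pm d\ne0$ on the edge maps this annulus with degree $d$ onto an annulus.
* In genus one, $\Sigma$ has a cycle if and only if $\operatorname{val}(j)<0$, and its length is then $-\operatorname{val}(j)$.

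In any genus, the length pairing on $H_1(\Sigma,\mathbb Z)$ is the monodromy pairing of the Jacobian [BR15].

## 3. Tropicalizations and the unfolding of a tropical hypersurface

For $s\in\mathbb R^n$ put
$$\ell_m(s)=u_m+m\cdot s-\min_{m'\in\mathcal A}\{u_{m'}+m'\cdot s\},\qquad \mathcal A_s=\{m\mid\ell_m(s)=0\}.$$
The tropical hypersurface $\mathcal C=\operatorname{trop}(X^{\rm an})$ is the set of $s$ with $\#\mathcal A_s\ge2$.

A facet $E$ of $\mathcal C$ is dual to an edge $[m_0,m_0+we]$ of the Newton subdivision. Here $e$ is primitive and $w=w_E$ is the weight. Let $I_E=\{i\in\mathbb Z\mid m_0+ie\in\mathcal A\}$. For $i\in I_E$ the function $\ell_{m_0+ie}$ takes a constant value $c_i\ge0$ on $E$, with $c_0=c_w=0$. The remaining monomials define
$$\mu_E(s)=\min\{\ell_m(s)\mid m\in\mathcal A,\ m\notin m_0+\mathbb Ze\},\qquad s\in E.$$
This function is concave, positive in the interior of $E$, and zero on the boundary. For $\rho\ge0$ let
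$$\Phi_E(\rho)=\min\{c_i+\operatorname{val}(i/d)+d\rho\mid 0\ne i\in I_E,\ d\in\{1,p,p^2,\dots\},\ d\text{ divides } i\}.$$
This is a concave, piecewise linear, increasing bijection of $[0,\infty)$. Its slopes are powers of $p$ dividing $w$, as one sees by taking $i=w$.

For $r>0$ let $d_E(r)$ be the left slope of $\Phi_E$ at $\Phi_E^{-1}(r)$. Put
$$N_E(r)=w/d_E(r),\qquad N_E(0)=1.$$
Then $N_E$ is left continuous, and $N_E(r)$ divides $N_E(r')$ for $r\le r'$.

**Definition 3.1.** The *unfolding* $\Gamma_u$ is obtained from $\coprod_E E\times\mathbb Z/w_E$ by two identifications:

1. For $s$ in the interior of $E$, identify $(s,i)$ and $(s,i')$ if $i\equiv i' \pmod{N_E(\mu_E(s))}$.
2. For $s$ in the boundary of a facet, identify all points over $s$.

We write $[s,i]$ for the class of $(s,i)$. For $n=2$ we make $\Gamma_u$ a metric graph. Its length element over $E$ is $ds/d_E(\mu_E(s))$, where $ds$ is the lattice length, normalized so that primitive vectors have length one.

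**Example 3.2.** If $w$ is prime to $p$, then $\Phi_E(\rho)=\rho$, and $E$ is replaced by $w$ copies glued along their boundaries.

Now let $p=2$ and $\operatorname{val}(2)\ge1$. Take the monomials $1,x,x^2,x^4,y,y^{-1}$ with coefficient valuations $0,2,1,0,\lambda,\lambda$, where $\lambda>0$. The tropical curve is a tree. Its only bounded edge is $E=\{0\}\times[-\lambda,\lambda]$, of weight $4$, and
$$\mu_E(0,s)=\lambda-|s|,\qquad \Phi_E(\rho)=\min\{4\rho,\ 1+2\rho,\ 2+\rho\}.$$
There is one sheet where $\mu_E\le2$, there are two where $2<\mu_E\le3$, and four where $\mu_E>3$. So $\Gamma_u$ has $0$, $1$ or $3$ independent cycles according as $\lambda\le2$, $2<\lambda\le3$ or $\lambda>3$. In the middle case the cycle has length $2(\lambda-2)$.

**Lemma 3.3.** *The space $\Gamma_u$ is homotopy equivalent to a wedge of $b(u)$ spheres of dimension $n-1$, where*
$$b(u)=\#\{\text{interior vertices of the Newton subdivision}\}+\sum_{E\text{ bounded}}\bigl(N_E(\max\mu_E)-1\bigr).$$

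*Proof.* An unbounded polyhedron containing no line deformation retracts onto its boundary. Hence $\mathcal C$ is a deformation retract of $\mathbb R^n$ minus one point in each bounded component of $\mathbb R^n\setminus\mathcal C$. This gives the first term.

The sheets with $i=0$ form a copy of $\mathcal C$. Add the sheets $i=1,\dots,w-1$ over $E$ in order. The $i$-th sheet contributes the set $\{s\mid N_E(\mu_E(s))>i\}$, attached along its boundary. This set is empty or an open polyhedron of the form $\{\mu_E>r\}$.

If $E$ is unbounded, then $\mu_E$ does not decrease along rays. The polyhedron is then unbounded, and the homotopy type does not change. If $E$ is bounded, we attach an $(n-1)$-cell for each $0<i<N_E(\max\mu_E)$. The attaching map is null-homotopic, since its target is $(n-2)$-connected. ∎

The function $N_E$ counts clusters of roots. Put $\alpha_i=a_{m_0+ie}$ and $f_E(z)=\sum_{i\in I_E}\alpha_iz^i$. Let $\kappa$ be the constant value of $e\cdot s$ on $E$. Then $f_E$ has exactly $w$ roots of valuation $\kappa$, counted with multiplicity.

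**Lemma 3.4.** *Let $f$ be generic and $r>0$. The set*
$$\{z\in\mathbb G_m^{\rm an}\mid\operatorname{val}(z)=\kappa,\ \operatorname{val}(f_E(z))\ge u_{m_0}+r\}$$
*is the union of the discs $\operatorname{val}(z/z_0-1)\ge\Phi_E^{-1}(r)$ around these roots $z_0$. Each disc contains $d_E(r)$ roots, so there are $N_E(r)$ distinct discs.*

*Proof.* We may adopt Convention 2.2 and assume $\kappa=0$ and $\operatorname{val}(\alpha_i)=c_i$. Let $z_0$ be one of the roots and put $\beta_i=\alpha_iz_0^i$.

The field generated over $\tilde K_0$ by all $\bar\beta_i$ contains the $\#I_E-1$ algebraically independent elements $\bar\alpha_i^{\,w}/\bar\alpha_w^{\,i}$, $i\ne w$. Also $\bar\beta_0=-\sum_{i\ne0,\,c_i=0}\bar\beta_i$. Hence $(\beta_i)_{i\ne0}$ is generic over $K_0$. In the expansion
$$f_E(z_0(1+\zeta))=\sum_{k\ge1}\Bigl(\sum_{i\ne0}\binom ik\beta_i\Bigr)\zeta^k,$$
the $k$-th coefficient therefore has valuation $\min_{i\ne0}\{c_i+\operatorname{val}\binom ik\}$.

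Let $d$ be the largest power of $p$ dividing both $i$ and $k$. From $\binom ik=\frac ik\binom{i-1}{k-1}$ we get $\operatorname{val}\binom ik\ge\operatorname{val}(i/d)$. Equality holds for $k=d$, because $\binom{i-1}{d-1}=\prod_{0<l<d}\frac{i-l}{l}$ is prime to $p$.

So for $\rho>0$ the least valuation of $f_E$ on the disc $\operatorname{val}(\zeta)\ge\rho$ is $\Phi_E(\rho)$. The number of roots in this disc is the left slope of $\Phi_E$ at $\rho$. Finally, if $\operatorname{val}(z)=0$ and $z_0$ is a root of valuation zero nearest to $z$, then factoring $f_E$ gives $\operatorname{val}(f_E(z))=\Phi_E(\operatorname{val}(z-z_0))$. ∎

The discs partition the roots into blocks of equal size, and the partitions are nested. We can therefore number the roots $z_i$, $i\in\mathbb Z/w$, so that $z_i$ and $z_{i'}$ lie in the same disc at level $r$ exactly when $i\equiv i'\pmod{N_E(r)}$.

**Definition 3.5.** Let $f$ be generic, and let $x\in X^{\rm an}$ with $s=\operatorname{trop}(x)\in E$. The equation $f(x)=0$ gives $\operatorname{val}(f_E(x^e))\ge u_{m_0}+\mu_E(s)$. So for some $i$ we have
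$$\operatorname{val}(x^e/z_i-1)\ge\Phi_E^{-1}(\mu_E(s)).\tag{1}$$
We define $q:X^{\rm an}\to\Gamma_u$ by $q(x)=[s,i]$.

For each pair $(E,i)$, condition (1) defines a closed set on which $q$ is continuous. Hence $q$ is continuous. It is proper because $\operatorname{trop}$ is.

## 4. The main theorem

**Theorem 4.1.**

(a) *If $f$ is generic, then $q:X^{\rm an}\to\Gamma_u$ is a homotopy equivalence, and it maps $S(X)$ homeomorphically onto $\Gamma_u$.*

(b) *Let $n=2$. Assume that $\operatorname{char}K$ does not divide the index of the lattice generated by the differences of elements of $\mathcal A$. Then there is a non-zero polynomial $P$ over the prime field, depending only on $\mathcal A$ and $\operatorname{char}K$, with the following property. Whenever $\operatorname{val}(P(a))=\operatorname{val}_u(P)$, the curve $X$ is smooth and connected, and its skeleton is obtained from the metric graph $\Gamma_u$ by attaching trees.*

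The index assumption in (b) serves only to make $X$ smooth. It holds if $\operatorname{char}K=0$, whatever the residue characteristic, and it holds if $\mathcal A$ consists of all lattice points of a polygon.

For each $u$, the condition on $P$ holds on a dense Zariski open set of leading coefficients. If $u$ lies off the tropical hypersurface of $P$, it holds for *all* coefficients with valuations $u$.

The proof rests on Proposition 5.3, Lemma 7.2 and Proposition 7.3, which are established below.

*Proof of (a).* By Proposition 5.3, $q|_S$ is a homeomorphism. So $\operatorname{ret}=(q|_S)^{-1}\circ q$ is a retraction onto $S$, and we must show that it is a homotopy equivalence.

Assume Convention 2.2 first. By Lemma 7.2 and Proposition 7.3, $X^{\rm an}$ is a finite union of closed sets $Z_\sigma$. Each of them has a strong deformation retraction onto $Z_\sigma\cap S$ which ends in $\operatorname{ret}$ and preserves every $Z_\sigma\cap Z_{\sigma'}$. Thus every intersection $Z$ of some of these sets deformation retracts onto $Z\cap S$.

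It follows that $X^{\rm an}$ is connected. The Mayer–Vietoris spectral sequence of a finite closed cover shows that $H^*(X^{\rm an},\mathcal L)\to H^*(S,\mathcal L)$ is an isomorphism for every local system $\mathcal L$.

Let $Y\to X^{\rm an}$ be a topological covering. Lifting the homotopy gives an isomorphism $Y\cong\operatorname{ret}^*Y$ over $Z_\sigma$ which is the identity over $Z_\sigma\cap S$. Two such isomorphisms agree over $Z_\sigma\cap Z_{\sigma'}$, since every point of this set is joined to $S$ by a path inside it. So they glue, and $Y\cong\operatorname{ret}^*Y$.

By Hrushovski and Loeser [HL16, Thms. 14.2.1, 14.4.1], $X^{\rm an}$ is locally contractible and has the homotopy type of a CW complex. Taking for $Y$ the universal covering shows that $\operatorname{ret}$ is injective on $\pi_1$, and it is surjective because it is a retraction. Whitehead's theorem with local coefficients now shows that $S\hookrightarrow X^{\rm an}$ is a homotopy equivalence.

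For arbitrary $K$, choose an extension $K'$ satisfying the convention, with retraction $\operatorname{ret}'$. Since $K$ is algebraically closed, $\operatorname{pr}:X_{K'}^{\rm an}\to X^{\rm an}$ has a continuous section $\iota$ [Poi13, §3]. Then
$$\operatorname{ret}=\operatorname{pr}\circ\operatorname{ret}'\circ\,\iota\simeq\operatorname{pr}\circ\,\iota=\operatorname{id}.\qquad ∎$$

*Proof of (b).* Suppose first that $f$ is generic. The monomials in $\mathcal A$ define an unramified map to projective space, so $X$ is smooth by Bertini's theorem. It is connected by (a), and it has at least one puncture for each side of the Newton polygon.

The map $\operatorname{trop}$ is locally constant off the skeleton $\Sigma$ and nowhere locally constant on $S$. Hence $S\subset\Sigma$. By (a) this inclusion is a homotopy equivalence, so $\Sigma$ is $S$ with trees attached.

Over an edge $E$, choose monomial coordinates $(z,y)$ with $z=x^e$. Then $\operatorname{val}(y)$ measures lattice length on $E$. By Proposition 5.3, $y$ has local degree $d_E(\mu_E(s))$ at the points of $S$ over an interior point $s$ of $E$. By Remark 2.4 this is the absolute slope of $\operatorname{val}(y)$ along $\Sigma$, away from the vertices. So $q|_S$ is an isometry.

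It remains to show that genericity for a single polynomial $P$ suffices. By spreading out over the prime field, there are a dense open $V\subset\mathbb A^{\mathcal A}$, a finite surjection $V'\to V$, and a morphism $V'\to\mathcal M_{g,k}$ classifying the pointed completions of the curves $X_a$, $a\in V$.

Cover $\overline{\mathcal M}_{g,k}$ over $\mathbb Z$ by finitely many affine étale charts on which the nodes have smoothing parameters. The stack is proper and $K^\circ$ is strictly henselian. So each $X_a$ comes from a $K^\circ$-point of a chart, and the edge lengths of its skeleton are the valuations of these parameters.

For each of the finitely many stable graphs $G$, the statement "$a\in V$ and the skeleton of $X_a$ is $G$ with edge lengths $l$" is therefore a first-order formula in $(a,l)$. Algebraically closed non-trivially valued fields admit quantifier elimination with a sort for the value group [HHM06, Thm. 2.1.1]. Hence these formulas depend on $a$ only through the valuations of finitely many non-zero polynomials $P_1(a),\dots,P_M(a)$ over the prime field.

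Put $P=\prod P_i$. We always have $\operatorname{val}(P_i(a))\ge\operatorname{val}_u(P_i)$, and $\operatorname{val}_u$ is additive on products. So $\operatorname{val}(P(a))=\operatorname{val}_u(P)$ forces equality for every $P_i$. Then $a\in V$, and $X_a$ has the same skeleton as a generic curve with valuations $u$, which exists over an extension of $K$. ∎

Lemma 3.3 and Remark 2.4 now give the following.

**Corollary 4.2.** *For generic $f$, the space $X^{\rm an}$ is homotopy equivalent to a wedge of $b(u)$ spheres of dimension $n-1$. In the situation of Theorem 4.1(b), the Jacobian has toric rank $b(u)$, and its monodromy pairing is the length pairing on $H_1(\Gamma_u,\mathbb Z)$.*

**Corollary 4.3.** *Let $\mathcal A$ consist of the lattice points of a polygon with exactly one interior lattice point $o$. Let $\operatorname{val}_u(j)$ be the valuation of the $j$-invariant for generic $f$. Then $\max\{0,-\operatorname{val}_u(j)\}$ equals*

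1. *the cycle length of $\mathcal C$, if $o$ is a vertex of the Newton subdivision;*
2. *twice the lattice length of $\{s\in E\mid\mu_E(s)>2\min\{\operatorname{val}(2),c_1\}\}$, if $o$ is interior to the edge dual to $E$;*
3. *zero, if $o$ is interior to a two-dimensional cell.*

*Proof.* A bounded edge has weight greater than one only if its dual edge has $o$ in its interior. In cases 1 and 3 the cycles of $\Gamma_u$ are therefore those of $\mathcal C$, with the same lengths. In case 2 the curve $\mathcal C$ is a tree, $I_E=\{0,1,2\}$, and $\Phi_E(\rho)=\min\{2\rho,\ \rho+\operatorname{val}(2),\ \rho+c_1\}$. There are two sheets exactly over the stated set, and $d_E=1$ there. ∎

For cubics over the Puiseux series, case 1 is the generic formula of [KMM08], and case 2 gives their generalized cycle length.

**Remark 4.4.** The curve $y^2+axy=x^3+bx^2+c$ has
$$j=-\frac{(a^2+4b)^6}{c\,((a^2+4b)^3+432c)}.$$
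Let $\operatorname{val}(2)=\operatorname{val}(a)=1$, $\operatorname{val}(b)=0$ and $\operatorname{val}(c)=7$. The bounded edge consists of the points $(s,s)$ with $0\le s\le7/2$, and $\mu_E=\min\{s,7-2s\}$ there. Case 2 of the formula gives $2\cdot(5/2-2)=1$, which is indeed the generic value of $-\operatorname{val}(j)$.

The Newton subdivision here is a triangulation with only its vertices marked. Yet $a=2$, $b=-1$ gives $j=0$. So the exceptional set of $u$ in Theorem 4.1(b) need not lie in the walls of the secondary fan, as it does in the setting of [KMM08]. Our proof does not produce an explicit $P$.

## 5. The tropical skeleton

The aim of this section is to show that $S$ has exactly one point over each point of $\Gamma_u$.

**Lemma 5.1.** *Let $k$ be algebraically closed, and let $y_1,\dots,y_M\in k(x_1,\dots,x_n)$ generate a field of transcendence degree at least two. Let $\gamma_1,\dots,\gamma_M$ be indeterminates and $\gamma_0=-\sum\gamma_iy_i$. Then $k(\gamma)=k(\gamma_0,\dots,\gamma_M)$ is algebraically closed in $k(x,\gamma_1,\dots,\gamma_M)$.*

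*Proof.* By Bertini's theorem [Jou83, Thm. 6.3], if a morphism from an irreducible variety to affine space has image of dimension at least two, then the preimage of the generic hyperplane is geometrically irreducible. So $k(\gamma)$ is separably closed in the larger field.

In characteristic $p>1$, suppose that $\theta^p=R(\gamma)$ for an element $\theta$ of the larger field. Let $R_0,\dots,R_M$ be the partial derivatives of $R$. Differentiating with respect to $\gamma_i$, with $x$ fixed, gives $R_i=y_iR_0$. If $R_0\ne0$, then $k(\gamma)$ contains all $y_i$ and has transcendence degree at least $M+2$, which is impossible. So all $R_i$ vanish, $R$ is a $p$-th power, and $\theta\in k(\gamma)$. ∎

**Lemma 5.2.** *Let $K_0\subset K_1\subset K$ be large. Let $h_1,\dots,h_M$ be analytic functions over $K_1$ on $\{|x_1|=\dots=|x_n|=1\}$, bounded by $1$, whose reductions generate a field of transcendence degree at least two over $\tilde K_1$. Let $\gamma_0,\dots,\gamma_M\in K$ have valuation zero and be generic over $K_1$. Then $\gamma_0+\sum\gamma_ih_i$ has exactly one zero over $K$ at which $\tilde K(\bar x)$ has transcendence degree $n-1$ over $\tilde K$.*

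*Proof.* Let $F$ be the completion of $K_1(\gamma)$, and let $L\subset K$ be its completed algebraic closure. Call a zero over $F$, $L$ or $K$ *good* if it has the stated property over that field. Good zeros project to good zeros.

At a good zero $\xi$ over $F$, the field $\tilde K_1(\bar\gamma_1,\dots,\bar\gamma_M,\bar x)$ contains $\bar\gamma_0$. It therefore has transcendence degree $M+n$ over $\tilde K_1$. Hence $\mathcal H(\xi)$ is the completion of $K_1(\gamma_1,\dots,\gamma_M,x)$ for the Gauss valuation. Conversely, this field with $\gamma_0=-\sum\gamma_ih_i$ defines a good zero. So there is exactly one good zero $\xi$ over $F$.

By Lemma 5.1, $\tilde F$ is algebraically closed in the residue field of $\mathcal H(\xi)$. By stability, $F$ is algebraically closed in $\mathcal H(\xi)$. So $\xi$ has a single preimage $\xi'$ over $L$, and it is good.

Choose $n-1$ coordinates $y$ which are generic over $L$ at $\xi'$. They are generic over $K$ at every good zero over $K$. Let $F_L$ and $F_K$ be the completions of $L(y)$ and $K(y)$ for the Gauss valuation. The good zeros over $K$ are then the points of the finite $F_K$-algebra $\mathcal H(\xi')\otimes_{F_L}F_K$.

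By stability, $[\mathcal H(\xi'):F_L]$ equals the residue degree. The tensor product of the corresponding residue fields is a field, because $\tilde L$ is algebraically closed. So every field quotient of the algebra has full degree over $F_K$, and the algebra is a field. ∎

**Proposition 5.3.** *Let $f$ be generic. Then $q:S\to\Gamma_u$ is a homeomorphism. Moreover, let $\xi\in S$ lie over an interior point $s$ of a facet $E$, and let $(z,y_1,\dots,y_{n-1})$ be monomial coordinates with $z=x^e$. Then the fiber of $y:X\to\mathbb G_m^{n-1}$ has degree $d_E(\mu_E(s))$ at $\xi$.*

*Proof.* The map $q|_S$ is proper, so for the first claim it suffices to show that it is bijective. Since $S(X_{K'})\to S(X)$ is surjective, we may enlarge $K$ and adopt Convention 2.2. Fix $s\in\mathcal C$. Normalize so that $s=0$, $0\in\mathcal A_s$ and $u_m=\ell_m(s)$.

If $s$ is not interior to a facet, then $\mathcal A_s$ has dimension at least two. Lemma 5.2 with $K_1=K_0$, $\gamma_m=t^{-u_m}a_m$ and $h_m=t^{u_m}x^m$ shows that $S$ has exactly one point over $s$.

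Now let $s$ be interior to $E$, with $m_0=0$. Put $r=\mu_E(s)$ and $\rho=\Phi_E^{-1}(r)$. Fix a root $z_l$ and the disc $D=\{\operatorname{val}(z-z_l)\ge\rho\}$. We must show that exactly one point of $S$ over $s$ has $z\in D$.

Enlarge $K$ so that it contains elements $\theta,\lambda$ of valuation zero which are generic over $K_0(a,z_l)$. Put
$$z_*=z_l+t^\rho\theta,\qquad c=t^{-r}f_E(z_*).$$
By the proof of Lemma 3.4, $c$ has valuation zero and $\bar c$ is a non-constant polynomial in $\bar\theta$.

Let $K_1$ be the completed algebraic closure of $K_0(z_*,\alpha_i\mid i\ne0)$. Its residue field has transcendence degree at most $\#I_E$ over $\tilde K_0$. It contains every $\bar\alpha_i$, including $\bar\alpha_0$, because $\operatorname{val}(f_E(z_*))>0$. So $\tilde K_1$ is algebraic over $\tilde K_0(\bar\alpha_i\mid i\in I_E)$. It follows that $\lambda$, $c$ and the $a_m$ with $m\notin\mathbb Ze$ together are generic over $K_1$.

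Substitute $z=z_*+t^\rho\zeta$ and write
$$\lambda t^{-r}f=\lambda c+\lambda\cdot t^{-r}\bigl(f_E(z)-f_E(z_*)\bigr)+\sum_{m\notin\mathbb Ze}(\lambda t^{-u_m}a_m)\cdot t^{u_m-r}x^m.$$
The function $t^{-r}(f_E(z)-f_E(z_*))$ does not involve $\alpha_0$, so it is defined over $K_1$. Its reduction is a polynomial $\psi(\zeta)$ of degree $d_E(r)$. The functions $t^{u_m-r}x^m$ are bounded by $1$, and those with $u_m=r$ reduce to non-constant monomials in $y$. So Lemma 5.2 applies in the coordinates $(\zeta,y)$.

The reduced equation has the form $\bar c+\psi(\zeta)+g(y)=0$, where $g$ is non-constant by genericity. At a point of $S$ over $s$ with $z\in D$, the residue $\bar z$ is constant, so $y$ is generic over $K$. The reduced equation then forces $|\zeta|=1$. Conversely, at the zero given by Lemma 5.2, $\bar\zeta$ is algebraic over $\tilde K(\bar y)$, so $y$ is generic. Hence there is exactly one point $\xi$ as required.

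For generic $y$ the equation has $\deg\psi=d_E(r)$ solutions $z\in D$, counted with multiplicity. They all belong to $\xi$, and their number is unchanged by field extension. This proves the second claim. ∎

## 6. Covers of polydiscs

Let $L$ be large. We write $U_\tau$ for the open unit polydisc over $L$ with center $\tau$. We write $D_\varepsilon$ for the concentric closed polydisc of radius $\varepsilon$, and $\eta_\varepsilon$ for its Gauss point.

For $\varepsilon>0$, Taylor expansion $g\mapsto\sum\partial^{[\alpha]}g\cdot Z^\alpha$ is a ring homomorphism $\mathcal H(\eta_\varepsilon)\to\mathcal H(\eta_\varepsilon)[[Z]]$, and
$$|\partial^{[\alpha]}g|\,\varepsilon^{|\alpha|}\le|g|.\tag{2}$$
Indeed, (2) holds for polynomials and passes to quotients and limits.

**Definition 6.1.** A finite flat morphism $Y\to U_\tau$ is a *$p$-cover* if it factors through a finite radicial surjection $Y\to W/G'$, where $W\to U_\tau$ is an étale torsor under a finite $p$-group $G$ and $G'\subset G$ is a subgroup. For $p=1$ the group $G$ is trivial.

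This notion is preserved by restriction to a polydisc of smaller dimension. The next lemma is a version of Raynaud's argument [Ray90], which we combine with Dwork's transfer principle.

**Lemma 6.2.** *Let $Y\to U_\tau$ be a $p$-cover, let $0\le\varepsilon<1$, and let $Y^0$ be a connected component of the preimage of $D_\varepsilon$. Then $Y^0$ has exactly one point over $\eta_\varepsilon$, and every analytic function on $Y^0$ attains its maximal absolute value there.*

*Proof.* On any finite flat cover of $D_\varepsilon$, a function attains its maximum over $\eta_\varepsilon$. This is because it is a root of its characteristic polynomial, whose coefficients attain their maxima at $\eta_\varepsilon$. So only uniqueness needs proof. We may assume $\varepsilon>0$ and $Y=W$.

Let $G_0$ be the stabilizer of $Y^0$. It acts transitively on the points of $Y^0$ over $\eta_\varepsilon$. If there are several, the stabilizer of one of them lies in a normal subgroup $G_1\subset G_0$ of index $p>1$. Then $Y^0/G_1\to D_\varepsilon$ is connected of degree $p$ and totally split at $\eta_\varepsilon$.

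By compactness, the decomposition of $W|_{D_\varepsilon}$ into components extends equivariantly to $D_{\varepsilon'}$ for some $\varepsilon'>\varepsilon$. So $Y^0/G_1$ extends to a finite étale cover $V\to D_{\varepsilon'}$. A finite étale cover that is totally split at a point is split near that point [Ber93, Thm. 3.4.1]. Taking $\varepsilon'$ close to $\varepsilon$, we may thus assume that $V$ is totally split at $\eta_{\varepsilon'}$.

Since $V$ is étale, the operators $\partial^{[\alpha]}$ extend uniquely to $\mathcal O(V)$, compatibly with $\mathcal O(V)\to\mathcal H(\eta_{\varepsilon'})^{\oplus p}$. By (2) and the first paragraph, $\|\partial^{[\alpha]}g\|\,\varepsilon'^{|\alpha|}\le\|g\|$ for the supremum norm on $V$.

Choose $v\in V$ over the center. Then $\sum(\partial^{[\alpha]}g)(v)Z^\alpha$ converges on $D_\varepsilon$ for every $g\in\mathcal O(V)$. This defines a section of $Y^0/G_1\to D_\varepsilon$, contradicting connectedness. ∎

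**Lemma 6.3.** *Let $K_1\subset L$ be large. Let $\pi:T\to\mathbb A^n$ be given by Laurent polynomials over $K_1^\circ$ with algebraically independent reductions. Let $\tau\in T(L)$ have valuation zero and be generic over $K_1$. Then $U_\tau$ is a connected component of $\pi^{-1}(U_{\pi(\tau)})$, and $U_\tau\to U_{\pi(\tau)}$ is a $p$-cover.*

*Proof.* Over a dense affine open subset $V\subset\mathbb A^n_{K_1}$, the map $\pi$ is finite and flat, and it factors as a radicial surjection followed by a finite étale map.

The point $\pi(\tau)$ lies over the Gauss point $\eta$ of the unit polydisc over $K_1$. By (2), Taylor expansion at $\pi(\tau)$ is a local homomorphism $\mathcal H(\eta)^\circ\to L^\circ[[Z]]$. The target is strictly henselian. So this map extends to the valuation ring of the maximal unramified extension $F$ of $\mathcal H(\eta)$. We obtain a factorization
$$\mathcal O(V)\to F\to\mathcal O(U_{\pi(\tau)}).$$
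The value group of $F$ is divisible, so its absolute Galois group is a pro-$p$ group. Hence every connected component of $\pi^{-1}(U_{\pi(\tau)})$ is a $p$-cover.

The fiber of the reduction of $\pi$ through $\bar\tau$ is a geometric generic fiber, so it is finite. The closed subset $\{\operatorname{trop}=0\}$ of $\pi^{-1}(U_{\pi(\tau)})$ is therefore a finite disjoint union of open unit polydiscs. One of them is $U_\tau$, which is thus open, closed and connected. ∎

## 7. Charts and homotopies

Throughout this section we assume Convention 2.2.

**Definition 7.1.** A *chart* is an affinely independent tuple $\sigma=(m_0,\dots,m_n)$ in $\mathcal A$. Put $B=\mathcal A\setminus\{m_0,\dots,m_{n-1}\}$ and $b_m=a_mx^{m-m_0}$. Let $Z_\sigma$ be the closed set of points $x\in X^{\rm an}$ such that $m_0,m_n\in\mathcal A_{\operatorname{trop}(x)}$ and $(b_m(x))_{m\in B}$ is generic over $K_0$.

**Lemma 7.2.** *The sets $Z_\sigma$ cover $X^{\rm an}$.*

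*Proof.* Let $x\in X^{\rm an}$ and $s=\operatorname{trop}(x)$. Choose an auxiliary real valuation $\nu$ on the residue field of $\mathcal H(x)$, trivial on $\tilde K_0$, such that the $\nu(\bar a_m)$ are linearly independent over $\mathbb Q$. In the relation $\sum_{m\in\mathcal A_s}\bar a_m\bar x^m=0$, two terms have the same value under $\nu$. Call their exponents $m_0$ and $m_n$, and translate so that $m_0=0$.

Let $R\subset\mathbb Q^{\mathcal A}$ be the space of linear relations among the $\nu(\bar b_m)$. Denote the standard basis of $\mathbb Q^{\mathcal A}$ by $\delta_m$. Then $R$ contains $\delta=\delta_{m_n}-\delta_0$.

The surjection $\mathbb Q^{\mathcal A}\to\mathbb Q^n$, $\delta_m\mapsto m$, is injective on $R$, because a relation in its kernel is also a relation among the $\nu(\bar a_m)$. Enlarge $R$ to a subspace $R_1$ which maps isomorphically onto $\mathbb Q^n$. Then the composite
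$$R_1/\mathbb Q\delta\longrightarrow\mathbb Q^{\mathcal A\setminus\{0,m_n\}}\longrightarrow\mathbb Q^n/\mathbb Qm_n$$
is an isomorphism. By the Cauchy–Binet formula there are $m_1,\dots,m_{n-1}$ for which the corresponding maximal minors of both maps are non-zero.

The second minor shows that $\sigma=(m_0,\dots,m_n)$ is a chart. The first shows that an element of $R$ supported on $B$ is a multiple of $\delta$. It is then zero, since $0\notin B$. So the $\nu(\bar b_m)$, $m\in B$, are linearly independent. Hence these $\bar b_m$ are algebraically independent over $\tilde K_0$, and $x\in Z_\sigma$. ∎

Write $x\le x'$ if $|g(x)|\le|g(x')|$ for all regular functions $g$. In that case units have the same absolute value at both points. Condition (1) passes from $x'$ to $x$, so $q(x)=q(x')$. A tuple of units that is generic at $x$ is also generic at $x'$. Therefore $x\in Z_\sigma$ implies $x'\in Z_\sigma$. Likewise $x\in S$ implies $x'\in S$, and then $x'=x$ by Proposition 5.3.

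**Proposition 7.3.** *There is a continuous map $H:Z_\sigma\times[0,1]\to X^{\rm an}$ with*
$$H(x,0)=x,\qquad x\le H(x,\varepsilon),\qquad H(x,1)\in S.$$
*Consequently $H$ is a strong deformation retraction of $Z_\sigma$ onto $Z_\sigma\cap S$ which preserves $q$ and every $Z_\sigma\cap Z_{\sigma'}$.*

*Proof.* Assume $m_0=0$ and put $\phi(x)=(x^{m_1},\dots,x^{m_{n-1}})$.

*Step 1: residue classes are $p$-covers.* Let $x\in Z_\sigma$. Choose a large field $L\supset\mathcal H(x)$ with a point $\tau\in T(L)$ of valuation zero that is generic over $\mathcal H(x)$. Translate the torus so that $x$ becomes $\tau$. In the new coordinates $z$, the equation of $X_L$ is
$$\sum_m a'_mz^m=0,\qquad a'_m=t^{-u_0}b_m(x)\tau^{-m}.$$
The $a'_m$ lie in $L^\circ$, and $a'_{m_n}$ is a unit. Since $x\in Z_\sigma$, the tuple $((a'_m)_{m\in B},\tau)$ is generic over $K_0$. So $\tau$ is generic over the completed algebraic closure $K_1$ of $K_0(a'_m\mid m\in B)$.

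Consider
$$\pi=\Bigl(z^{m_1},\dots,z^{m_{n-1}},\ \sum_{m\in B}a'_mz^m\Bigr).$$
The reductions of its components are algebraically independent, because the last one involves $z^{m_n}$ and $m_n$ is not in the span of $m_1,\dots,m_{n-1}$. So Lemma 6.3 applies.

The hypersurface $X_L$ is the preimage under $\pi$ of the hyperplane $\pi_n=-a'_0-\sum_{i=1}^{n-1}a'_{m_i}\pi_i$. This hyperplane passes through $\pi(\tau)$, and it meets $U_{\pi(\tau)}$ in a graph over $U_{\phi(\tau)}$. Hence $Y=X_L^{\rm an}\cap U_\tau$ is open and closed in $X_L^{\rm an}\cap\phi^{-1}(U_{\phi(\tau)})$, and $\phi:Y\to U_{\phi(\tau)}$ is a $p$-cover.

*Step 2: lifts.* Regard $x$ as a rational point of $X_{\mathcal H(x)}^{\rm an}$. For $\varepsilon\in[0,1]$, call a point $\xi$ of this space an *$\varepsilon$-lift* of $x$ if

* (i) $\phi/\phi(x)$ maps $\xi$ to the Gauss point of radius $\varepsilon$ around $(1,\dots,1)$, and
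* (ii) $x\le\xi$ over $\mathcal H(x)$.

We claim that there is at most one $\varepsilon$-lift, and that there is one if $\varepsilon<1$.

Let $W\subset X_{\mathcal H(x)}^{\rm an}$ be the affinoid defined by $\operatorname{trop}=\operatorname{trop}(x)$ and $|\phi_i/\phi_i(x)-1|\le\varepsilon$. Let $W^0$ be its connected component containing $x$. Every $\varepsilon$-lift lies in $W$. Regular functions are dense in $\mathcal O(W)$, so by approximating an idempotent we find one with absolute value $1$ on $W^0$ and less than $1$ on $W\setminus W^0$. By (ii), every $\varepsilon$-lift therefore lies in $W^0$.

Since $W^0$ has a rational point, $W^0_L$ is connected. By amalgamation, every point of $W^0$ satisfying (i) is the image of a point of $W_L^0$ satisfying (i) over $L$.

If $\varepsilon<1$, then by Step 1 $W^0_L$ is a connected component of $Y|_{D_\varepsilon}$. By Lemma 6.2 it has exactly one point satisfying (i), and that point satisfies (ii).

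If $\varepsilon=1$, a point of $W_L^0$ satisfying (i) lies in $S(X_L)$. The map $q$ takes finitely many values on the connected set $W_L^0$, so it is constant there. By Proposition 5.3 there is at most one such point. This proves the claim.

*Step 3: continuity.* Identify $X^{\rm an}_{\mathcal H(x)}$ with the fiber over $x$ of the first projection $(X\times X)^{\rm an}\to X^{\rm an}$. Let
$$\mathcal G\subset Z_\sigma\times[0,1]\times(X\times X)^{\rm an}$$
be the set of triples $(x,\varepsilon,\xi)$ in which $\xi$ is an $\varepsilon$-lift of $x$.

Quotients of regular functions are dense in $\mathcal H(x)$. So (i) and (ii) are equivalent to the conditions
$$\Bigl|\sum_\alpha \operatorname{pr}_1^*g_\alpha\cdot\Bigl(\frac{\operatorname{pr}_2^*\phi}{\operatorname{pr}_1^*\phi}-1\Bigr)^\alpha\Bigr|(\xi)=\max_\alpha|g_\alpha(x)|\,\varepsilon^{|\alpha|},\qquad |g(\Delta(x))|\le|g(\xi)|.$$
Here $(g_\alpha)$ runs over finite families in $\mathcal O(X)$, $g$ runs over $\mathcal O(X\times X)$, and $\Delta$ is the diagonal. These conditions are closed, so $\mathcal G$ is closed.

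On $\mathcal G$ we have $\operatorname{trop}(\xi)=(\operatorname{trop}(x),\operatorname{trop}(x))$. Hence the projection $\mathcal G\to Z_\sigma\times[0,1]$ is proper. By Step 2 it is injective with dense image, so it is a homeomorphism.

Define $H(x,\varepsilon)=\operatorname{pr}_2(\xi)$, where $\xi$ is the $\varepsilon$-lift of $x$. This map is continuous. The $0$-lift is $x$ itself, condition (ii) gives $x\le H(x,\varepsilon)$, and condition (i) gives $H(x,1)\in S$. The last sentence of the proposition follows from the properties of $\le$ noted above. ∎
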